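\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RP}{\mathbb RP^2}
\newcommand{\F}{\mathcal R}

\begin{document}

\title[A sharp isodiametric inequality]{A sharp isodiametric inequality for the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The area $A$ and diameter $D$ of the round projective plane satisfy $A/D^2=8/\pi$. We prove that every other nonnegatively curved projective plane has a smaller ratio, provided its curvature is either less than $4$ times its mean or at least $1-\varepsilon$ times its mean. The first case contains all quarter-pinched metrics. The second determines the largest area of a closed surface of curvature at least $1$ and diameter $D$, for all $D\leq\pi/2$ close to $\pi/2$.
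\end{abstract}

\maketitle

\section{Introduction}

A \emph{closed surface} will mean a smooth, compact, connected Riemannian surface without boundary. We write $K$ for its Gaussian curvature, $A$ for its area and $D$ for its diameter, and call it \emph{round} if $K$ is a positive constant. The isodiametric problem asks for the largest possible $A$, given $D$ and a lower bound on $K$. It goes back to Alexandrov~\cite{Alexandrov}, who conjectured that $A/D^2\leq\pi/2$ for convex surfaces. Grove and Petersen~\cite{GrovePetersen} found optimal volume bounds with the radius in place of the diameter. They also pointed out that Alexandrov's inequality fails on the round projective plane, where $A/D^2=8/\pi\approx2.546$.

Upper bounds for nonnegatively curved spheres were obtained by Calabi and Cao~\cite{CalabiCao}, and for both spheres and projective planes by Shioya~\cite{Shioya93,Shioya}, whose bound for $\RP$ is $(\sqrt{15}-3)\pi\approx2.743$. Recently Stehl\'{\i}k~\cite{Stehlik} proved $A/D^2<2\pi/3$ for the sphere and $A/D^2\leq5\pi/6\approx2.618$ for $\RP$. We obtain the optimal constant for $\RP$, with the case of equality, for two classes of metrics.

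\begin{theorem}\label{thm:main}
  There is an absolute constant $\varepsilon>0$ with the following property. Let $M$ be a closed surface homeomorphic to $\RP$ with $K\geq0$, and let $\bar K=2\pi/A$ be the mean value of $K$. Suppose that
  \[
    \textup{(a)}\quad K<4\bar K\ \text{everywhere},\qquad\text{or}\qquad
    \textup{(b)}\quad K\geq(1-\varepsilon)\bar K\ \text{everywhere}.
  \]
  Then
  \begin{equation}\label{eq:main}
    \frac{A}{D^2}\leq\frac8\pi,
  \end{equation}
  with equality if and only if $M$ is round.
\end{theorem}

Condition (a) holds whenever $1\leq K\leq4$, and it also allows $K$ to vanish on open sets. Condition (b) puts no upper bound on $K$. For this reason it solves the isodiametric problem itself, with no further hypothesis, in an interval of diameters.

\begin{theorem}\label{thm:lower}
  There is $\delta>0$ such that, for every $D\in[\pi/2-\delta,\pi/2]$, the largest area of a closed surface with $K\geq1$ and diameter $D$ is $8D^2/\pi$. It is attained only by the round projective plane of diameter $D$.
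\end{theorem}

To our knowledge this maximum was known only at the endpoint $D=\pi/2$, where it is given by Bishop's inequality.

Case (a) comes from a reverse form of Pu's inequality. Let $\ell$ be the length of a shortest noncontractible loop in a projective plane. Pu~\cite{Pu} proved that $A\geq2\ell^2/\pi$, with equality only for round metrics.

\begin{theorem}\label{thm:reverse}
  Let $M$ be a closed surface homeomorphic to $\RP$ with $K\geq0$, whose double cover has injectivity radius greater than the diameter $D$ of $M$. Then
  \[
    A\leq\frac2\pi\,\ell\,(4D-\ell)=\frac8\pi D^2-\frac2\pi(2D-\ell)^2 .
  \]
\end{theorem}

We conjecture that \eqref{eq:main} holds for every nonnegatively curved projective plane. We have not been able to prove this, and in that generality we do not improve on $5\pi/6$. We have also not computed $\varepsilon$ or $\delta$.

Section~\ref{sec:upper} contains the proofs of Theorem~\ref{thm:reverse} and of case (a), and Section~\ref{sec:lower} the proof of case (b). Section~\ref{sec:relation} compares the two arguments with earlier ones, and Theorem~\ref{thm:lower} is deduced in Section~\ref{sec:closed}.

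\section{The proof under an upper curvature bound}\label{sec:upper}

In this section and the next, $M$ is a projective plane with $K\geq0$. We denote by $S$ its double cover, by $d$ the distance on $S$, and by $x\mapsto x^*$ the deck transformation. Thus $\ell=\min_xd(x,x^*)$, and
\begin{equation}\label{eq:diam}
  \min\{d(x,y),d(x,y^*)\}\leq D\qquad\text{for all }x,y\in S.
\end{equation}

A shortest noncontractible loop lifts to a closed unit speed curve $\gamma\colon\mathbb R/2\ell\mathbb Z\to S$ with $\gamma(s+\ell)=\gamma(s)^*$. By the definition of $\ell$, every arc of $\gamma$ of length $\ell$ is minimizing, so $\gamma$ is a simple closed geodesic. The deck transformation has no fixed point, so it exchanges the two discs bounded by $\gamma$. Orient $S$ and let $H$ be the disc to the left of $\gamma$; its area is $A$.

A shortest path from an interior point of $H$ to a point of $\gamma$ meets $\gamma$ only at its endpoint. Indeed, it is transversal to $\gamma$ at the first intersection. If it continued beyond that point, we could replace the rest by an arc of $\gamma$ and obtain a shortest path with a corner.

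We now assume that $\inj S>D$, and put
\[
  h(x,s)=d(x,\gamma(s))-d(x,\gamma(s+\ell)).
\]
For $\theta\in[0,\pi]$, let $\sigma_{s,\theta}$ be the unit speed geodesic which leaves $\gamma(s)$ at the anticlockwise angle $\theta$ from $\gamma'(s)$. For $0\leq t<\inj S$ we have
\[
  h(\sigma_{s,\theta}(t),s)=t-d\bigl(\sigma_{s,\theta}(t),\gamma(s+\ell)\bigr).
\]
This function of $t$ is nondecreasing, negative at $0$, and positive for $t>D$ by \eqref{eq:diam}. At a zero of $h$ both distances are at most $D$, so they are smooth there. Their gradients
\[
  N=\nabla d(\cdot,\gamma(s)),\qquad \hat N=\nabla d(\cdot,\gamma(s+\ell))
\]
are distinct, since two geodesics with the same length and final velocity start at the same point. Hence the derivative $1-\langle N,\hat N\rangle$ of the function above is positive at each zero. It therefore has a unique zero $c=c(s,\theta)\leq D$, which depends smoothly on $(s,\theta)$. Put
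\[
  \Phi(s,\theta)=\sigma_{s,\theta}(c(s,\theta)).
\]

If $0<\theta<\pi$, then $\sigma_{s,\theta}$ does not return to $\gamma$ before time $\inj S$, as an arc of $\gamma$ would be a second shortest path. So polar coordinates at $\gamma(s)$ identify
\begin{equation}\label{eq:polar}
  \{0<\theta<\pi,\ 0<t\leq c(s,\theta)\}\quad\text{with}\quad\{x\in\operatorname{int}H:h(x,s)\leq0\},
\end{equation}
and $\Phi(s,\cdot)$ parametrizes the bisector $\{x\in H:h(x,s)=0\}$. Write the area element in these coordinates as $j(t)\,dt\,d\theta$, where $j$ is the Jacobi field along $\sigma_{s,\theta}$ with $j(0)=0$ and $j'(0)=1$, and let $J=j(c)>0$. Finally, define $\beta=\beta(s,\theta)\in(-\pi/2,\pi/2)$ by requiring that the anticlockwise angle from $N$ to $\hat N$ at $\Phi(s,\theta)$ be $\pi-2\beta$. On the round projective plane, $c\equiv D$ and $\beta\equiv0$.

\begin{lemma}\label{lem:bisector}
  Fix $s$, and let primes denote derivatives in $\theta$. Then $c=\ell/2$ and $\beta=0$ at $\theta=0$ and at $\theta=\pi$, and
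  \[
    |\Phi'|=\frac{J}{\cos\beta},\qquad c'=J\tan\beta,\qquad\beta'\leq1.
  \]
\end{lemma}

\begin{proof}
  The first claim holds because $\sigma_{s,0}$ and $\sigma_{s,\pi}$ run along $\gamma$.

  Let $\perp$ denote anticlockwise rotation by $\pi/2$. The unit vector $T=\sin\beta\,N+\cos\beta\,N^\perp$ bisects the angle from $N$ to $\hat N$, so it is tangent to the bisector. Since $\Phi'=c'N+JN^\perp$ is parallel to $T$, the two identities follow.

  Let $k$ and $\hat k$ be the geodesic curvatures, at $\Phi(s,\theta)$, of the circles of radius $c$ about $\gamma(s)$ and $\gamma(s+\ell)$. We have $\langle T,N^\perp\rangle=\cos\beta$ and $\langle T,\hat N^\perp\rangle=-\cos\beta$, whence
  \[
    \nabla_TN=k\cos\beta\,N^\perp,\qquad\nabla_T\hat N=-\hat k\cos\beta\,\hat N^\perp .
  \]
  It follows that $2\beta'=(k+\hat k)\cos\beta\,|\Phi'|=(k+\hat k)J$. As $K\geq0$, Sturm comparison gives $k,\hat k\leq1/c$ and $J\leq c$, so $\beta'\leq1$.
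\end{proof}

The next proposition expresses the area exactly in terms of the bisectors.

\begin{proposition}\label{prop:area}  We have
  \begin{equation}\label{eq:area}
    \pi A=\int_0^{2\ell}\!\!\int_0^\pi\Bigl(c\sin\theta+\frac{\beta J\cos\theta}{\cos^2\beta}\Bigr)\,d\theta\,ds .
  \end{equation}
\end{proposition}

\begin{proof}
  Let $x$ be an interior point of $H$. The zeros $s$ of $h(x,\cdot)$ correspond to the preimages of $x$ under $\Phi$. Differentiating $h(\Phi(s,\theta),s)=0$ in $s$, and using $|\nabla_xh|=|N-\hat N|=2\cos\beta$, we find
  \begin{equation}\label{eq:jac}
    |\det d\Phi|=\frac{|\partial_sh|}{2\cos\beta}\,|\Phi'|.
  \end{equation}
  By Sard's theorem, for almost every $x$ the zeros of $h(x,\cdot)$ are simple. Fix such an $x$.

  For each $s$ choose a shortest path from $x$ to $\gamma(s)$. These paths lie in the disc $H$. None contains another, so they meet only at $x$. Their initial directions therefore have the same cyclic order as their endpoints, and are described by an increasing angle function $\alpha\colon\mathbb R\to\mathbb R$ with $\alpha(s+2\ell)=\alpha(s)+2\pi$. At a zero $s$ of $h(x,\cdot)$,
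  \begin{equation}\label{eq:angle}
    \alpha(s+\ell)-\alpha(s)=\pi-2\beta .
  \end{equation}
  On the set $I=\{s:h(x,s)\leq0\}$ the function $\alpha$ is smooth, by \eqref{eq:diam}. Moreover $d\alpha/ds=\sin\theta/j(t)$, where $(t,\theta)$ are the polar coordinates of $x$ at $\gamma(s)$. This is because $\gamma'(s)$ has a component $\sin\theta$ normal to the geodesic from $x$, and $j(t)$ does not change when the two ends of the geodesic are exchanged.

  Let $[a_i,b_i]$ be the components of $I$ in $\mathbb R/2\ell\mathbb Z$. Since $h(x,s+\ell)=-h(x,s)$, the complementary arcs are $(a_i+\ell,b_i+\ell)$. Adding the increments of $\alpha$ over all the arcs and using \eqref{eq:angle}, we get
  \[
    2\pi=2\sum_i\bigl(\alpha(b_i)-\alpha(a_i)\bigr)+2\sum_i\bigl(\beta|_{s=a_i}-\beta|_{s=b_i}\bigr),
  \]
  that is,
  \begin{equation}\label{eq:count}
    \pi=\int_I\frac{\sin\theta}{j(t)}\,ds-\sum_{s:\,h(x,s)=0}\sgn(\partial_sh)\,\beta .
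  \end{equation}

  Integrate \eqref{eq:count} over $x\in H$. By Tonelli's theorem and \eqref{eq:polar}, the first term gives $\iint c\sin\theta\,d\theta\,ds$. For the second, let $\hat\theta$ be the polar angle of $x$ at $\gamma(s+\ell)$. The first variation formula gives $-\partial_sh=\cos\theta-\cos\hat\theta$. By \eqref{eq:jac} and the area formula, the second term therefore contributes
  \[
    \int_0^{2\ell}\!\!\int_0^\pi\frac{\beta\,(\cos\theta-\cos\hat\theta)}{2\cos\beta}\,|\Phi'|\,d\theta\,ds .
  \]
  Replacing $s$ by $s+\ell$ preserves the bisector and its element of length $|\Phi'|\,d\theta$, exchanges $\theta$ and $\hat\theta$, and changes the sign of $\beta$. So the terms with $\cos\theta$ and $-\cos\hat\theta$ have the same integral, and \eqref{eq:area} follows from Lemma~\ref{lem:bisector}.
\end{proof}

\begin{lemma}\label{lem:calibration}
  For every $s$, the inner integral in \eqref{eq:area} is at most $4D-\ell$.
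\end{lemma}

\begin{proof}
  Let $w(\beta)=2\beta/\sin2\beta$, with $w(0)=1$. This function is even and at least $1$, and $\beta J/\cos^2\beta=w(\beta)c'$ by Lemma~\ref{lem:bisector}. Since
  \[
    \int_0^\pi c'\cos\theta\,d\theta=-\ell+\int_0^\pi c\sin\theta\,d\theta,
  \]
  the inner integral equals
  \[
    4D-\ell+\int_0^\pi\Bigl[(w(\beta)-1)\,c'\cos\theta-2(D-c)\sin\theta\Bigr]\,d\theta .
  \]
  We show that the integral of the bracket over $[0,\pi/2]$ is nonpositive. The same argument, applied to $c(\pi-\theta)$ and $-\beta(\pi-\theta)$, then deals with $[\pi/2,\pi]$.

  Define a $C^1$ function $\psi$ by $\psi(\beta)=0$ for $\beta\leq0$ and
  \[
    \psi(\beta)=(w(\beta)-1)\cos\beta=\frac{\beta}{\sin\beta}-\cos\beta\qquad\text{for }0<\beta<\pi/2 .
  \]
  For $0<\beta<\pi/2$ we have $0\leq\sin\beta-\beta\cos\beta\leq\sin^3\beta$, and hence
  \begin{equation}\label{eq:psi}
    0\leq\psi'(\beta)=\sin\beta+\frac{\sin\beta-\beta\cos\beta}{\sin^2\beta}\leq2\sin\beta .
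  \end{equation}
  By Lemma~\ref{lem:bisector}, $\beta\leq\theta$, and $c'$ has the sign of $\beta$. Considering the two signs separately, we see that $(w(\beta)-1)\,c'\cos\theta\leq\psi(\beta)\,c'$ on $[0,\pi/2]$. We integrate by parts, using $\psi(\beta(0))=0$, $\psi\geq0$ and $c\leq D$:
  \[
    \int_0^{\pi/2}\psi(\beta)\,c'\,d\theta\leq\int_0^{\pi/2}(D-c)\,\psi'(\beta)\,\beta'\,d\theta\leq2\int_0^{\pi/2}(D-c)\sin\theta\,d\theta .
  \]
  The last step uses $\beta'\leq1$, \eqref{eq:psi} and $\beta\leq\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
  Proposition~\ref{prop:area} and Lemma~\ref{lem:calibration} give $\pi A\leq2\ell(4D-\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(a)}]
  Klingenberg's theorem~\cite{Klingenberg} states that a two-sphere with $K>0$ has injectivity radius at least $\pi/\sqrt{\max K}$. This remains true for $K\geq0$. Indeed, solve $\Delta\varphi=K-\bar K$. For $0<\tau<1$, multiplying the metric by $e^{2\tau\varphi}$ gives the positive curvature $e^{-2\tau\varphi}((1-\tau)K+\tau\bar K)$. Now let $\tau\to0$, and use the fact that limits of minimizing geodesics are minimizing.

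  Suppose that $A\geq8D^2/\pi$; we must show that $M$ is round. We have $\max K<8\pi/A\leq\pi^2/D^2$, so $\inj S>D$. Theorem~\ref{thm:reverse} forces $\ell=2D$ and $A=2\ell^2/\pi$. This is the case of equality in Pu's inequality.
\end{proof}

\section{The proof under a lower curvature bound}\label{sec:lower}

Without an upper bound on $K$ the distance functions above need not be smooth, and we argue differently. Scale the metric so that $A=2\pi$, and hence $\bar K=1$. We assume that
\[
  K\geq1-\varepsilon\qquad\text{and}\qquad D\leq\pi/2,
\]
and show that $M$ is round if $\varepsilon$ is small. This is the assertion of case (b). Below, $C$ and $c$ are positive absolute constants which may change from line to line, and $o(1)$ is a quantity tending to $0$ with $\varepsilon$, uniformly in $M$. We write $y_\pm=\max\{\pm y,0\}$.

By uniformization, $S$ is the unit sphere $(\mathbb S^2,g_0)$ with the metric $e^{2u}g_0$, where $u$ is smooth and even, and $x^*=-x$. Let $\Delta$, $d_0$ and $m$ be the Laplacian, the distance and the uniform probability measure of $g_0$. Norms $\|\cdot\|_q$ refer to $m$, and integrals along great circles refer to $g_0$. Put
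\[
  \bar u=\int u\,dm,\qquad v=e^u-1,\qquad f=-\Delta u=Ke^{2u}-1 .
\]
The normalization $\int e^{2u}dm=1$ gives $\bar u\leq0$ and $\int v\,dm\leq0$.

For an even function $\varphi$, let $\F\varphi(\xi)$ be half the integral of $\varphi$ over the great circle $\xi^\perp$. Thus each half of $\xi^\perp$ has length $\pi+\F v(\xi)$ in $S$. On spherical harmonics of even degree $l$, the Funk transform $\F$ is multiplication by $\pi P_l(0)$, where $P_l$ is the Legendre polynomial~\cite{Funk}; recall that $P_l(0)^2\geq c/l$ for even $l\geq2$. Let $u=\sum u_l$ be the expansion of $u$ in spherical harmonics, and set
\[
  X=\sum_{l\geq1}l\,\|u_l\|_2^2 .
\]
We suppose that $X>0$, and shall derive a contradiction by bounding $\int(\F v)_-\,dm$ from both sides in terms of $X$.

\begin{lemma}\label{lem:small}
  We have $\ell\geq\pi-o(1)$, $\|f\|_1=o(1)$, $\int e^{6|u-\bar u|}dm\leq C$, $u\geq-o(1)$ and $f\geq-o(1)$. On every great circle, $\int|u|=o(1)$ and $\int e^{2u}\leq C$.
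\end{lemma}

\begin{proof}
  Let $\kappa=1-\varepsilon$. The boundary of $H$ is a geodesic of length $2\ell$. Up to the first focal point, the Jacobian of its normal exponential map is at most $\cos(\sqrt\kappa\,t)$ at distance $t$. Hence $2\pi=A\leq2\ell/\sqrt\kappa$.

  Every half of a great circle has length at least $\ell$ in $S$. Averaging gives $\int e^udm\geq\ell/\pi\geq\sqrt\kappa$, so $\|v\|_2^2=2-2\int e^udm=o(1)$, and $\|e^{2u}-1\|_1=o(1)$. Since $f\geq\kappa e^{2u}-1$ and $\int f\,dm=0$, it follows that $\eta:=\|f\|_1=o(1)$.

  We have $u(x)-\bar u=\int G(x,y)f(y)\,dm(y)$, with Green function $G=-2\log d_0+O(1)$. As in~\cite{BrezisMerle}, Jensen's inequality gives
  \[
    e^{6|u(x)-\bar u|}\leq\int e^{6\eta|G(x,y)|}\,\frac{|f(y)|}{\eta}\,dm(y).
  \]
  So the mean of $e^{6|u-\bar u|}$, over $\mathbb S^2$ or over any great circle, is $1+o(1)$. With the normalization this gives $\bar u=o(1)$, and the bounds on great circles follow.

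  Finally, $G\geq-C$ and $f_-\leq1$, so $u-\bar u\geq-C\eta-C\|f_-\|_2\geq-C\sqrt\eta$. Thus $u\geq-o(1)$, and $f\geq\kappa e^{2u}-1\geq-o(1)$.
\end{proof}

\begin{lemma}\label{lem:funk}
  We have $X\leq o(1)\int(\F u-\pi\bar u)_-\,dm$. In particular, $X=o(1)$.
\end{lemma}

\begin{proof}
  Let $(r,\theta)$ be spherical polar coordinates about a point $p$, and let
  \[
    \phi(\theta)=\int_0^\pi u(r,\theta)\,dr=\F u(\xi(\theta)),
  \]
  where $\xi(\theta)$ runs along $p^\perp$ at unit speed. From $u_{\theta\theta}=\sin^2r\,\Delta u-\sin r\,(\sin r\,u_r)_r$ we get
  \[
    \phi''=-\int_0^\pi f\sin^2r\,dr-\int_0^\pi u\cos2r\,dr\leq\lambda,
  \]
  where $0<\lambda=o(1)$ by Lemma~\ref{lem:small}. We claim that
  \begin{equation}\label{eq:GN}
    \int_0^{2\pi}\phi'^2\,d\theta\leq8\lambda\int_0^{2\pi}|\phi-\pi\bar u|\,d\theta .
  \end{equation}
  Consider a component of $\{\phi'>0\}$, on which $\phi$ increases by $a$, say. At its left end $\phi'=0$, and $(\phi'^2)'\leq2\lambda\phi'$, so $\phi'\leq b:=\sqrt{2\lambda a}$ on the component. Taking $\phi$ as the variable of integration, we find that the component contributes at most $ab$ to $\int\phi'^2$ and at least $a^2/(4b)$ to $\int|\phi-\pi\bar u|$. The ratio of these numbers is $8\lambda$. The components of $\{\phi'<0\}$ are treated by reversing $\theta$. This proves \eqref{eq:GN}.

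  Average \eqref{eq:GN} over $p$. Since $\F u$ has mean $\pi\bar u$, we obtain
  \[
    \frac12\int|\nabla\F u|^2dm\leq8\lambda\int|\F u-\pi\bar u|\,dm=16\lambda\int(\F u-\pi\bar u)_-\,dm .
  \]
  The left side equals $\frac12\pi^2\sum l(l+1)P_l(0)^2\|u_l\|_2^2\geq cX$. The last integral is bounded, by Lemma~\ref{lem:small}.
\end{proof}

The function $u$ may be large where the curvature concentrates. The next lemma shows that this has little effect.

\begin{lemma}\label{lem:tail}
  We have $\|(e^u-e)_+\|_3\leq CX$ and $-\bar u\leq CX$.
\end{lemma}

\begin{proof}
  Let $Q_\tau=e^{\tau\Delta}$ and $t=X^{2/5}$. Using $\|u_l\|_\infty\leq\sqrt{2l+1}\,\|u_l\|_2$ and the Cauchy--Schwarz inequality, we get
  \[
    \|Q_tu-\bar u\|_\infty\leq C\sqrt X\,t^{-1/4}=Ct,\qquad\|Q_tf\|_\infty\leq C\sqrt X\,t^{-5/4}=C.
  \]
  The function $1+f$ is positive and has mean $1$. By the Li--Yau inequality~\cite{LiYau}, if $U$ is a positive solution of the heat equation on $\mathbb S^2$ for $\tau>0$, then $\partial_\tau\log U\geq-1/\tau$. Hence $Q_\tau(1+f)\leq Ct/\tau$ for $\tau\leq t$, and so $\|Q_\tau(1+f)\|_{15}\leq C(t/\tau)^{14/15}$. Since $u-Q_tu=\int_0^tQ_\tau f\,d\tau$, we conclude that $\|u-\bar u\|_{15}\leq Ct$.

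  The set $E=\{u-\bar u>1\}$ therefore has measure at most $Ct^{15}=CX^6$. By Lemma~\ref{lem:small} and the Cauchy--Schwarz inequality,
  \[
    \int_Ee^{3(u-\bar u)}dm\leq CX^3 .
  \]
  As $\bar u\leq0$, this gives the first claim. For the second,
  \[
    -2\bar u=\log\int e^{2(u-\bar u)}dm\leq\int\bigl(e^{2(u-\bar u)}-1-2(u-\bar u)\bigr)dm\leq C\|u-\bar u\|_2^2+CX^3\leq CX.\qedhere
  \]
\end{proof}

The hypothesis $D\leq\pi/2$ is used only in the following lemma.

\begin{lemma}\label{lem:overlap}
  We have $\int(\F v)_-\,dm\leq CX$.
\end{lemma}

\begin{proof}
  For $p\in S$, let $B_p=\{y:d(p,y)<\pi/2\}$ and $O_p=B_p\cap B_{-p}$. Since $D\leq\pi/2$, the congruent balls $B_p$ and $B_{-p}$ cover $S$ up to a null set. Hence $\Area(B_p)=2\pi+\frac12\Area(O_p)$.

  The integrated Fiala--Hartman inequality~\cite{Fiala,Hartman}, in the form obtained by integrating~\cite[Proposition~3]{Stehlik}, says that on a nonnegatively curved sphere a ball of radius $R<\max_yd(p,y)$ about $p$ has area at most $\pi R^2-\frac12\int(R-d(p,y))_+^2K\,dA(y)$. Here $d(p,-p)\geq\ell>\pi/2$ and $K\,dA=4\pi(1+f)\,dm$. Thus
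  \begin{equation}\label{eq:FH}
    2\pi+\frac12\Area(O_p)\leq\frac{\pi^3}4-2\pi\int\Bigl(\frac\pi2-d(p,y)\Bigr)_+^2(1+f(y))\,dm(y).
  \end{equation}

  We first bound $\Area(O_p)$ from below. In polar coordinates about $p$, the meridian $\theta$ has length $L=\pi+\F v(\xi(\theta))\geq\ell$ in $S$. If $L<\pi$, the points of this meridian whose arclength from $p$ lies between $L-\pi/2$ and $\pi/2$ belong to $O_p$, and they form an arc of length $\pi-L$. This arc is at arclength at least $\ell-\pi/2\geq1$ from both poles. Since $\int e^{2u}\leq C$ along the meridian, the Cauchy--Schwarz inequality shows that $\sin r\geq c$ on the arc. Also $e^u\geq c$, so the area element $e^{2u}\sin r\,dr\,d\theta$ is at least $c\,e^u\,dr\,d\theta$ there. Integrating over $\theta$ and then over $p$ gives
  \begin{equation}\label{eq:O}
    \int\Area(O_p)\,dm(p)\geq c\int(\F v)_-\,dm .
  \end{equation}

  Next we estimate the integral in \eqref{eq:FH}. Let $z=(\pi/2-d_0(p,y))_+$, and let $V(p,y)$ be the integral of $v$ along a shortest great circle arc from $p$ to $y$, so that $d\leq d_0+V$. Then
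  \[
    \Bigl(\frac\pi2-d\Bigr)_+^2\geq2z\Bigl(\frac\pi2-d\Bigr)-z^2\geq z^2-2zV .
  \]
  For fixed $y$, polar coordinates about $y$ give
  \[
    \int z^2\,dm(p)=\frac12\Bigl(\frac{\pi^2}4-2\Bigr),\qquad\int zV\,dm(p)=(k*v)(y).
  \]
  Here $(k*v)(y)=\int k(d_0(x,y))v(x)\,dm(x)$, and
  \[
    k(r)=\frac1{\sin r}\int_r^{\pi/2}\Bigl(\frac\pi2-t\Bigr)\sin t\,dt\quad\text{for }r\leq\frac\pi2,\qquad k(r)=0\quad\text{for }r\geq\frac\pi2 .
  \]
  When \eqref{eq:FH} is averaged over $p$, the constant terms therefore cancel. Using $k\geq0$ and $\int v\,dm\leq0$, we are left with
  \begin{equation}\label{eq:quad}
    \frac12\int\Area(O_p)\,dm(p)\leq4\pi\int(k*v)(1+f)\,dm\leq4\pi\int v\,(k*f)\,dm .
  \end{equation}

  It remains to bound the last integral by $CX$. Write
  \[
    k(r)=\frac{\pi/2-1}{2\sin(r/2)}+k_1(r).
  \]
  The function $k_1$ is $C^1$ and piecewise smooth on $[0,\pi]$, so $k_1(d_0(\cdot,y))$ has an integrable Laplacian. Convolution with $k_1$ thus multiplies harmonics of degree $l$ by $O(l^{-2})$. Convolution with $1/(2\sin(r/2))$ multiplies them by $1/(2l+1)$. Hence $\|(k*f)_l\|_2\leq Cl\|u_l\|_2$ for all $l$.

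  Split $v=v_1+v_2$, where $v_1=\min\{e^u,e\}-1$ and $v_2=(e^u-e)_+$. The squared $H^{1/2}$ seminorm $\sum l\|\varphi_l\|_2^2$ of a function $\varphi$ is comparable to
  \[
    \iint\frac{|\varphi(x)-\varphi(y)|^2}{d_0(x,y)^3}\,dm(x)\,dm(y).
  \]
  Since $v_1$ is an $e$-Lipschitz function of $u$, we get $\sum l\|(v_1)_l\|_2^2\leq CX$, and so $\int v_1(k*f)\,dm\leq CX$. By Lemmas~\ref{lem:small} and~\ref{lem:tail},
  \[
    \int v_2\,(k*f)\,dm\leq\|v_2\|_3\,\|k\|_{3/2}\,\|f\|_1\leq CX .
  \]
  The lemma now follows from \eqref{eq:O} and \eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(b)}]
  Since $\bar u\leq0$ and $v\geq u$, we have
  \[
    (\F u-\pi\bar u)_-\leq(\F u)_-\leq(\F v)_-+\F(v-u).
  \]
  By Lemma~\ref{lem:tail}, the mean of $\F(v-u)$ is $\pi\int(v-u)\,dm\leq-\pi\bar u\leq CX$. Lemmas~\ref{lem:funk} and~\ref{lem:overlap} therefore give $X\leq o(1)X$, a contradiction for small $\varepsilon$. So $X=0$, the function $u$ is constant, and $M$ is round.
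\end{proof}

\section{Relation with earlier estimates}\label{sec:relation}

Shioya~\cite{Shioya} and Stehl\'{\i}k~\cite{Stehlik} average the Fiala--Hartman inequality over the centre of the ball, and Lemma~\ref{lem:overlap} borrows this idea. They then estimate the curvature term by Bishop--Gromov comparison, which is not an equality on the round projective plane. We estimate it by the lengths of great circles in the conformal round metric, as in Pu's argument~\cite{Pu}, and we keep the area of the overlap of two antipodal balls. The overlap is of first order in $u$, while the error is of second order.

Proposition~\ref{prop:area} does not use the Fiala--Hartman inequality. It is a relative of Crofton's formula for the angle subtended by a convex curve, and its first term is an instance of Santal\'o's formula; see~\cite{Santalo}. The cyclic order of the directions towards boundary points is also the basis of Ivanov's proof of Pu's inequality~\cite{Ivanov}. The closest sharp upper bound for area that we know is due to Abbondandolo, Bramham, Hryniewicz and Salom\~ao~\cite{ABHS}. They proved that on a sphere with pinching constant greater than $(4+\sqrt7)/8\approx0.83$, the longest simple closed geodesic has length at least $\sqrt{\pi A}$.

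Neither of our arguments covers all metrics with $K\geq0$. In the first, the cut locus of $\gamma(s)$ may have branches in addition to the bisector. The function $\alpha$ then has jumps on $I$, and these add a positive term to \eqref{eq:count} which we have not been able to absorb. In the second, the constant $\lambda$ of Lemma~\ref{lem:funk} is no longer small.

\section{Closed surfaces of curvature at least one}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $\varepsilon$ be as in Theorem~\ref{thm:main}, and choose $\delta$ so that $(2D/\pi)^2\geq1-\varepsilon$ for $D\geq\pi/2-\delta$. For $D\leq\pi/2$, the round projective plane of diameter $D$ has curvature $\pi^2/(4D^2)\geq1$ and area $8D^2/\pi$.

  Conversely, let $M$ be a closed surface with $K\geq1$, diameter $D\in[\pi/2-\delta,\pi/2]$ and area $A\geq8D^2/\pi$. By Gauss--Bonnet, $M$ is a sphere or a projective plane. Every nonnegatively curved sphere has $A/D^2<2\pi/3<8/\pi$ by~\cite[Theorem~2]{Stehlik}, so $M$ is a projective plane. Then $\bar K=2\pi/A\leq\pi^2/(4D^2)$, and
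  \[
    K\geq1\geq(2D/\pi)^2\bar K\geq(1-\varepsilon)\bar K .
  \]
  By Theorem~\ref{thm:main}, $M$ is round.
\end{proof}

For $D=\pi/2-t$, Bishop's inequality bounds the area by $2\pi-2\pi t+O(t^3)$, whereas the true maximum for small $t$ is $2\pi-8t+8t^2/\pi$. We expect Theorem~\ref{thm:lower} to hold for all $0<D\leq\pi/2$; this would follow from the conjecture in the introduction. The hypothesis $K\geq1$ cannot be relaxed to $K\geq0$, since the flat hexagonal torus has $A/D^2=3\sqrt3/2\approx2.598$.

\section*{Use of AI}

The results and the text of this paper were produced by an AI assistant (Claude, Anthropic), taking~\cite{Stehlik} as the starting point.

\begin{thebibliography}{99}

\bibitem{ABHS} A.~Abbondandolo, B.~Bramham, U.~L. Hryniewicz and P.~A.~S. Salom\~ao, \emph{A systolic inequality for geodesic flows on the two-sphere}, Math. Ann. \textbf{367} (2017), 701--753.

\bibitem{Alexandrov} A.~D. Alexandrov, \emph{Die innere Geometrie der konvexen Fl\"achen}, Akademie-Verlag, Berlin, 1955.

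\bibitem{BrezisMerle} H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CalabiCao} E.~Calabi and J.~Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. \textbf{36} (1992), 517--549.

\bibitem{Fiala} F.~Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. \textbf{13} (1941), 293--346.

\bibitem{Funk} P.~Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. \textbf{74} (1913), 278--300.

\bibitem{GrovePetersen} K.~Grove and P.~Petersen, \emph{Volume comparison \`a la Aleksandrov}, Acta Math. \textbf{169} (1992), 131--151.

\bibitem{Hartman} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

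\bibitem{Ivanov} S.~V. Ivanov, \emph{On two-dimensional minimal fillings}, St. Petersburg Math. J. \textbf{13} (2002), 17--25.

\bibitem{Klingenberg} W.~Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. (2) \textbf{69} (1959), 654--666.

\bibitem{LiYau} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Pu} P.~M. Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. \textbf{2} (1952), 55--71.

\bibitem{Santalo} L.~A. Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, Reading, MA, 1976.

\bibitem{Shioya93} T.~Shioya, \emph{Diameter and area estimates for $S^2$ and $\mathbf P^2$ with non-negatively curved metrics}, Progress in differential geometry, Adv. Stud. Pure Math. \textbf{22}, Math. Soc. Japan, Tokyo, 1993, 309--319.

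\bibitem{Shioya} T.~Shioya, \emph{Estimate of isodiametric constant for closed surfaces}, arXiv:1407.8275.

\bibitem{Stehlik} M.~Stehl\'{\i}k, \emph{An improved isodiametric inequality for convex surfaces}, arXiv:2611.08829.

\end{thebibliography}

\end{document}
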